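\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
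\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A two-term Weyl law for jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, with multiplicities, the jumping numbers of a graded family of
$\m$-primary ideals on an isolated $\bQ$-Gorenstein singularity of any
dimension, and those of a plurisubharmonic germ with finite {\L}ojasiewicz
exponent. No finite generation is assumed. The second term of the counting
function is a canonical degree plus one periodic function for each dicritical
divisor. When the canonical degree is finite, this gives the growth of the
multiplicities and a trace formula for the Poincar\'e series of multiplier
ideals. We also obtain necessary conditions for the series to be rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex variety of dimension $n\geqslant 2$ and let $O\in X$
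be at worst an isolated $\bQ$-Gorenstein singularity, with local ring $(\cO,\m)$.
Smooth points and rational surface singularities are examples. The multiplier
ideals $\J(\fa^c)$ of an $\m$-primary ideal have finite codimension $N(c)$ in
$\cO$. The discontinuities of $N$ are the \emph{jumping numbers}, and the size
$m(c)$ of the jump at $c$ is its \emph{multiplicity} \cite{ELSV}. Their generating
function $\sum_{c>0}m(c)t^c$ is the \emph{Poincar\'e series of multiplier ideals}
of Galindo and Monserrat \cite{GM}.

\vskip 2mm

For rational surface singularities, Alberich-Carrami\~nana, \`Alvarez Montaner,
Dachs-Cadefau and Gonz\'alez-Alonso \cite{AADG} showed that the growth of $m(c)$
is governed by the excesses of the dicritical divisors, and deduced that the
series is rational. Rationality in every dimension is due to \`Alvarez Montaner
and N\'u\~nez-Betancourt \cite{AN} and to Pande \cite{Pa}, who also related the
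top order growth of $m(c)$ to the Rees valuations. These results depend on a
log-resolution of $\fa$ or on Skoda's theorem.

\vskip 2mm

Many applications involve instead the multiplier ideals of a graded family of
ideals or of a plurisubharmonic function. Then there is in general no
log-resolution and no periodicity, and the jumping numbers may be irrational.
The leading term $e\,c^n/n!$ of $N(c)$ belongs to the theory of asymptotic
multiplicities \cite{Mu,BFJ,BdFF,LM,Cu}. It does not see the individual jumps,
which have lower order. Finer expansions are known for divisorial filtrations
on surfaces \cite{CHR}, but we know of no general formula for the next term.

\vskip 2mm

The goal of this paper is to give that formula. Every prime divisor $E$ over $O$
has a discrepancy $k_E$ and a value $e_E$ on the given family or function. We
attach to it an \emph{excess} $\rho_E\geqslant 0$, and call it \emph{dicritical}
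if $\rho_E>0$. There may be infinitely many dicritical divisors, or none. We also
define a \emph{canonical degree} $\kappa$, which is a real number or $+\infty$.
Our main result, Theorem \ref{main}, states that if $\kappa$ is finite then
\begin{equation}\label{intro}
N(c)=e\,\frac{c^n}{n!}
-\Big(\frac{\kappa}{2}+\sum_E\rho_E\,\{ce_E-k_E\}\Big)\frac{c^{n-1}}{(n-1)!}
+o(c^{n-1})
\end{equation}
as the real number $c$ tends to infinity. Here $\{\cdot\}$ is the fractional part.
The hypothesis cannot be weakened: if $\kappa=+\infty$, then
$(e\,c^n/n!-N(c))/c^{n-1}$ tends to $+\infty$. The canonical degree is finite for
all divisorial filtrations, finitely generated or not. Formula \eqref{intro} has
the shape of the two-term Weyl law for an elliptic operator \cite{DG,SV}, with
dicritical divisors in place of families of periodic orbits.

\vskip 2mm

The contents are as follows. In Section \S2 we introduce \emph{weights}, a common
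language for graded families and plurisubharmonic functions taken from
\cite{BFJ,BdFF}. In Section \S3 we define the excesses and the canonical degree.
The latter is a local form of Li's first Riemann--Roch coefficient \cite{Li}, and
is closely related to the non-Archimedean entropy of \cite{BJ}.

\vskip 2mm

Section \S4 contains our substitute for the Riemann--Roch theorem, Proposition
\ref{frob}. It is proved by reduction modulo $p$, and its constants do not depend
on the sheaf to which it is applied. The idea of reading a second coefficient
from the divisor class of the Frobenius direct image comes from Hilbert--Kunz
theory \cite{HMM,Ku}. Frobenius counts are used in \cite{LYZ} to bound the
geometric genus of a complex singularity.

\vskip 2mm

We prove \eqref{intro} in Section \S5. As in \cite{BFJ2,LM}, we differentiate the
number of sections by restricting them to divisors. Corollary \ref{mult} gives
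the growth of the multiplicities. Corollary \ref{contributed} shows, without any
hypothesis on $\kappa$, that all large candidates of a dicritical divisor are
jumping numbers.

\vskip 2mm

In Section \S6 we compute the leading singularities of the Poincar\'e series on
the boundary of its domain of convergence. It follows that the series can be
rational only if the dicritical divisors carry the whole multiplicity $e$.

\section{Preliminaries}

After compactifying and resolving, we may assume that $X$ is projective and smooth
away from $O$. We fix a very ample divisor $L$ on $X$. A \emph{model} is a
projective birational morphism $\pi:Y\to X$, an isomorphism away from $O$, such
that $Y$ is smooth and $\m\cO_Y$ defines a divisor with simple normal crossings
support. Let $\cE$ be the set of exceptional prime divisors of all models, each
identified with its strict transforms. We write
$K_\pi=K_Y-\pi^*K_X=\sum k_EE$.

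We usually omit pull-backs from the notation. Thus an exceptional $\bQ$-divisor
$D$ on a model has a coefficient $D_E$ at every $E\in\cE$, and intersection
numbers are computed on any sufficiently high model. We refer to \cite{Laz} for
volumes, multiplier ideals and the Kawamata--Viehweg vanishing theorem. We will
use Siu's inequality \cite[Theorem 2.2.15]{Laz}: for nef $\bQ$-divisors on a
projective variety of dimension $d$,
\begin{equation}\label{siu}
\vol(B_1-B_2)\geqslant B_1^d-d\,B_1^{d-1}\cdot B_2 .
\end{equation}

For an $\m$-primary ideal $\fa$ put $\dv(\fa)=(\ord_E\fa)_{E\in\cE}$, and put
$Z=\dv(\m)$. An \emph{algebraic weight} is a collection $G=t\dv(\fa)$ with
$t\in\bQ_{>0}$. It is an exceptional $\bQ$-divisor on any log-resolution of $\fa$.
Its multiplicity is $e(G)=-(-G)^n=t^ne(\fa)$. The inequality of Teissier and
Rees--Sharp \cite{RS} says that $(G\cdot(-G')^{n-1})^n\leqslant e(G)e(G')^{n-1}$,
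and hence
\begin{equation}\label{teissier}
e(G)\geqslant n\,G\cdot(-G')^{n-1}-(n-1)\,e(G').
\end{equation}

If an ideal $\fb$ contains $\m^l$, then $H^0(X,lL)\to\cO/\fb$ is onto and
$\fb(lL)$ is globally generated. Applying this to $\fa^k+\m^l$ with $l=kC/t$ we
see that, for rational $C$,
\begin{equation}\label{nef}
G\leqslant CZ\quad\Longrightarrow\quad CL-G\ \text{ is nef}.
\end{equation}
Since $L$ is trivial on the exceptional locus, it follows that $e(G)$ increases
with $G$, and that $D\cdot(-G)^{n-1}$ decreases as $G$ increases if $D$ is nef.

\begin{definition}
A \emph{weight} is a collection of real numbers $F=(e_E)_{E\in\cE}$ such that
$\delta Z\leqslant F\leqslant CZ$ for some rational $\delta,C>0$, and such that
there are algebraic weights $G_j\leqslant F$ with $(G_j)_E\to e_E$ for every $E$.
\end{definition}

\begin{lemma}\label{dom}
Let $G\leqslant F$ be an algebraic weight, and let $G'_i$ be algebraic weights
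with $\liminf_i(G'_i)_E\geqslant e_E$ for every $E$. For each $\eta<1$ we have
$G'_i\geqslant\eta G$ when $i$ is large.
\end{lemma}

\begin{proof}
For large $i$ the inequality holds at the finitely many exceptional components of
a log-resolution $Y$ of $G$. The order of an ideal along any $E$ is at least the
order of its divisorial part on $Y$. So the inequality holds everywhere.
\end{proof}

From now on $F$ is a fixed weight. By Lemma \ref{dom}, after rescaling slightly
and passing to a subsequence, we may and will assume that $G_j$ is increasing.
The \emph{multiplier ideals} of $F$ are
$$\J(cF)=\{f\in\cO\mid \text{for some }\varepsilon>0,\
\ord_Ef+k_E+1\geqslant(c+\varepsilon)e_E\text{ for all }E\}.$$
For $F=\dv(\fa)$ these are the usual ideals $\J(\fa^c)$. The ideal $\J(0F)$ is the
multiplier ideal $\J(X)$ of the singularity, which has finite codimension, and
$\J(cF)\supseteq\m^{\lceil cC\rceil}\J(X)$. Since $\J(cF)$ is finitely generated,
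it equals $\J((c+\varepsilon)F)$ for small $\varepsilon>0$. Therefore
$$N(c)=\dim_\bC\cO/\J(cF)$$
is a right continuous step function. Its jump at $c>0$ is denoted by $m(c)$.

\begin{lemma}\label{approx}
If $c'>c$ is rational and close enough to $c$, then $\J(cF)=\J(c'G_j)$ for all
large $j$.
\end{lemma}

\begin{proof}
The ideals $\J(c'G_j)$ decrease and contain $\J(c'F)=\J(cF)$, so they stabilize.
An element of the stable ideal satisfies $\ord_Ef+k_E+1\geqslant c'e_E$ for all
$E$, and so it lies in $\J(cF)$.
\end{proof}

\begin{example}[Graded families]\label{graded}
Let $\fa_m$ be $\m$-primary ideals with $\fa_m\fa_l\subseteq\fa_{m+l}$ and
$\fa_m\subseteq\m^{\lfloor\delta m\rfloor}$ for some $\delta>0$. Put
$e_E=\inf_m\ord_E(\fa_m)/m$. Let $\fb_c$ be the asymptotic multiplier ideal, that
is, $\J(\fa_m^{c/m})$ for $m$ sufficiently divisible. Then $F$ is a weight and
$\fb_c=\J(cF)$. We recall the argument, which follows \cite{JM,BdFF}.

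The Jacobian ideal $\mathfrak j$ of $X$ has finite codimension. Takagi's
subadditivity theorem \cite{Ta} gives
$\mathfrak j^{\,l-1}\fb_{lt}\subseteq\fb_t^{\,l}$ for positive integers $l,t$.
Moreover $\J(X)\fa_{lt}\subseteq\fb_{lt}$. Letting $l\to\infty$, we find a constant
$C_0$ with
$$te_E-k_E-1<\ord_E\fb_t\leqslant(t+C_0)e_E.$$
So the algebraic weights $\dv(\fb_t)/(t+C_0)$ approximate $F$ from below.
Clearly $\fb_c\subseteq\J(cF)$. Conversely, suppose that
$a_E:=\ord_Ef+k_E+1\geqslant(c+\varepsilon)e_E$ for all $E$. If
$\fb_t=\J(\fa_m^{t/m})$, then
$$\frac tm\ord_E\fa_m<\ord_E\fb_t+k_E+1
\leqslant\Big(\frac{t+C_0}{c+\varepsilon}+1\Big)a_E.$$
For large $t$ this gives $f\in\J(\fa_m^{c/m})\subseteq\fb_c$.
\end{example}

\begin{example}[Plurisubharmonic functions]
Let $O$ be smooth, and let $\varphi$ be a plurisubharmonic germ with positive
Lelong number and finite {\L}ojasiewicz exponent, that is,
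$\varphi\geqslant C\log|z|-O(1)$. Let $e_E$ be the generic Lelong number of
$\pi^*\varphi$ along $E$. By Demailly's approximation theorem, the weights
$\dv(\J(j\varphi))/j$ approximate $F$ from below. By \cite[\S5]{BFJ} and the strong
openness theorem \cite{GZ}, the analytic multiplier ideal $\J(c\varphi)$ is
$\J(cF)$.
\end{example}

\section{Dicritical divisors}

For a $\bQ$-divisor $D$ on a model, put
$$e=e(F)=\lim_je(G_j),\qquad \la D\ra=\lim_jD\cdot(-G_j)^{n-1}.$$
The first sequence is monotone and bounded. So is the second if $D$ is ample, and
the general case follows by linearity. By Lemma \ref{dom} the limits do not depend
on the choice of $G_j$. In Example \ref{graded}, $e$ is the usual multiplicity of
the family \cite{BdFF}, although we will not need this.

We have $\la D\ra=0$ if $D$ comes from $X$, and $\la D\ra\geqslant 0$ if $D$ is
effective and exceptional. Since $e(G_j)\leqslant\la G_j\ra\leqslant e$, we have
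$\la G_j\ra\to e$. Taking limits in \eqref{teissier} we get, for every algebraic
weight $G$ and every $c>0$,
\begin{equation}\label{tangent}
e(G)\geqslant nc^{n-1}\la G\ra-(n-1)c^ne.
\end{equation}

\begin{definition}
For an exceptional component $E$ of a model $\pi:Y\to X$, put
$\rho_E^Y=\la E\ra$, where $E$ is regarded as a divisor on $Y$. Put
$\kappa_Y=\la K_\pi\ra=\sum_{E\subset Y}k_E\rho_E^Y$. The \emph{excess} of $F$ at
$E$ and the \emph{canonical degree} of $F$ are
$$\rho_E=\inf_Y\rho_E^Y,\qquad\kappa=\sup_Y\kappa_Y.$$
We say that $E$ is \emph{dicritical} if $\rho_E>0$.
\end{definition}

For an algebraic weight $G$ the excess is $\rho_E(G)=E\cdot(-G)^{n-1}$, computed on
any log-resolution containing $E$. On a surface this is the excess of \cite{AADG}.

\begin{lemma}\label{excess}
If $Y'$ dominates $Y$, then $\rho_E^{Y'}\leqslant\rho_E^Y$ for $E\subset Y$, and
$$\kappa_{Y'}-\kappa_Y\geqslant\sum_{E\subset Y',\ E\not\subset Y}\rho_E^{Y'}.$$
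Moreover $\sum_E\rho_Ee_E\leqslant e$. In particular the total excess
$\rho=\sum_E\rho_E$ is finite.
\end{lemma}

\begin{proof}
The pull-back of $E$ contains its strict transform. We have
$\kappa_{Y'}-\kappa_Y=\la K_{Y'/Y}\ra$, and every new component has coefficient at
least one in $K_{Y'/Y}$. Finally
$\sum_{E\subset Y}(G_j)_E\rho_E\leqslant\la G_j\ra\leqslant e$ on every
log-resolution $Y$ of $G_j$, and $e_E\geqslant\delta$.
\end{proof}

Hence the series
$$S(c)=\sum_{E\in\cE}\rho_E\,\{ce_E-k_E\}$$
converges uniformly.

\begin{proposition}\label{elower}
If $\kappa$ is finite and $\J(cF)\neq\cO$, then
$$e(\J(cF))\geqslant e\,c^n-n\big(\kappa+S(c)\big)c^{n-1}.$$
\end{proposition}

\begin{proof}
Let $G=\dv(\J(cF))$, so that $G_E\geqslant\lfloor ce_E-k_E\rfloor$. Fix $j$ and a
model $Y$. Let $Y'$ be a log-resolution of $G$ and $G_j$ dominating $Y$. By Lemma
\ref{excess},
\begin{align*}
c\la G_j\ra-\la G\ra
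&\leqslant\sum_{E\subset Y'}\big(k_E+\{ce_E-k_E\}\big)\rho_E^{Y'}\\
&\leqslant\kappa+\sum_{E\subset Y}\{ce_E-k_E\}\rho_E^{Y'}+(\kappa-\kappa_Y).
\end{align*}
We let $Y'$ grow, then $j$, and then $Y$. This gives
$ce-\la G\ra\leqslant\kappa+S(c)$, and we conclude by \eqref{tangent}.
\end{proof}

\section{Counting sections}

The ideals $\J(cF)$ are resolved on models that change with $c$. We therefore need
estimates that do not depend on the model. We say that a divisor is
\emph{birationally free} if it is base point free and defines a morphism birational
onto its image. The first lemma is the familiar unit cube argument for initial
exponents (compare \cite{dFEM,LM}).

\begin{lemma}\label{upper}
Let $W$ be a projective variety of dimension $d$ over an algebraically closed
field. If $A$ is birationally free and $B$ is a nef Cartier divisor, then
$$h^0(B)\leqslant(B+dA)^d/d!.$$
\end{lemma}

\begin{proof}
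Choose sections $a_0,\dots,a_d$ of $A$ such that the $x_i=a_i/a_0$ are local
coordinates at a general point. Choose a basis $s_1,\dots,s_h$ of $H^0(B)$ with
distinct lexicographic initial exponents. The sections $s_i^ka_0^{dk}x^\beta$ of
$k(B+dA)$, for $\beta\in\{0,\dots,k-1\}^d$, have distinct initial exponents. So
$hk^d\leqslant h^0(k(B+dA))$, and we let $k\to\infty$.
\end{proof}

Applying this to $A=L$ and $B=lL-\dv(\fb)$ we obtain, uniformly in $\fb$,
\begin{equation}\label{lech}
\dim\cO/\fb\geqslant e(\fb)/n!-O(l^{n-1})\qquad
\text{if }\ \m^l\subseteq\fb\subseteq\m.
\end{equation}

In the next two proofs we spread the data out over a finitely generated subring of
$\bC$, and pass to geometric fibers of characteristic $p\to\infty$. By generic
flatness, any finite list of direct images, exact sequences and dimensions of
cohomology is preserved. By semicontinuity, for a divisor $B$ in dimension $d$ the
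fibers satisfy
\begin{equation}\label{semi}
h^0(pB)\geqslant\vol(B)\,p^d/d!-o(p^d).
\end{equation}
We write $\Fr$ for the Frobenius morphism and $\Tr:\Fr_*\omega\to\omega$ for the
Cartier operator. It sends sections of $K+pB$ to sections of $K+B$. Suppose that
$dx=dx_1\wedge\dots\wedge dx_d\neq0$. Then every rational function is uniquely
$s=\sum x^\beta s_\beta^p$ with $\beta\in\{0,\dots,p-1\}^d$, and
\begin{equation}\label{cartier}
s_\beta\,dx=\Tr\big((x_1\cdots x_d)^{p-1}x^{-\beta}s\,dx\big).
\end{equation}

\begin{lemma}\label{lower}
Let $W$ be a smooth complex projective variety of dimension $d$. If $A$ is
birationally free and $B$ is any divisor, then
$$h^0(K_W+B+(d+1)A)\geqslant\vol(B)/d!.$$
\end{lemma}

\begin{proof}
Take $x_i=a_i/a_0$ as above and reduce modulo $p$. For
$\gamma\in\{0,\dots,p-1\}^d$ the poles of $x^\gamma dx$ are bounded by
$(|\gamma|+d+1)\dv(a_0)\leqslant p(d+1)\dv(a_0)$. So \eqref{cartier} defines an
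injective semilinear map from $H^0(pB)$ to the sum of $p^d$ copies of
$H^0(K_W+B+(d+1)A)$. Now use \eqref{semi}.
\end{proof}

To reach the second term we must control the loss in this argument. Let $w_j$ be
the volume of $\{u\in[0,1]^n\mid j-1<\sum u_i\leqslant j\}$. Since
$w_j=w_{n+1-j}$,
\begin{equation}\label{euler}
\sum_{j=1}^nw_j=1,\qquad\sum_{j=1}^njw_j=\frac{n+1}2.
\end{equation}

\begin{proposition}\label{frob}
Let $Y$ be a smooth complex projective variety of dimension $n\geqslant2$. Let $A$
be a very ample divisor such that $R=K_Y+(n+1)A$ is very ample. Let $\cG$ be a
torsion-free coherent sheaf of rank one, and put $h(D)=h^0(\cG(D))$.
\begin{itemize}
\item[i)] Suppose that $\cG=\mu_*\cO_{Y'}(K_{Y'/Y}+B)$, where $\mu:Y'\to Y$ is a
birational morphism of smooth projective varieties and $B$ is a divisor. Then
$$\frac{\vol(B)}{n!}\leqslant\sum_{j=1}^nw_jh(-jA)+\frac{h(R)-h(0)}2.$$
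\item[ii)] Suppose that $h(0)>0$, and let $M$ be the free part of the linear system
$H^0(\cG)$ on a resolution of its base locus. Then
$$\frac{M^n}{n!}\geqslant\sum_{j=1}^nw_jh(-jA)+\frac{h(-nA)-h(-nA-R)}2.$$
\end{itemize}
\end{proposition}

\begin{proof}
In case ii) we first replace $\cG$ by the subsheaf generated by its global
sections. This does not change $h(-D)$ for base point free $D$.

Let $g:Y\to\bP^n$ be the finite map given by $n+1$ general sections of $A$. Its
ramification divisor has class $R$, and we denote it by $R$. It is the degeneracy
locus of general sections of the bundle of first jets of $A$, which is generated
by $H^0(A)$. By Kleiman's transversality theorem it is smooth outside a subset of
codimension four in $Y$. Being ample, it is connected. So it is reduced and
irreducible, and we call $\xi$ its generic point.

By generality, $R$ contains no associated point of $\cG^{**}/\cG$. Thus a section
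of $\cG(D)$ that vanishes at $\xi$ is a section of $\cG(D-R)$, and
$$r(D):=h(D)-h(D-R)$$
is the dimension of the space of values at $\xi$ of the sections of $\cG(D)$.
Multiplication by a general section of $A$ shows that $r(D-A)\leqslant r(D)$.
We also choose a second such map $g'$, which is \'etale at $\xi$.

Now reduce modulo $p$. Put $j_\beta=\lceil|\beta|/p\rceil$ for
$\beta\in\{0,\dots,p-1\}^n$. We have an inclusion
$$\cV:=g^*\Fr_*\cO_{\bP^n}=\bigoplus_\beta\cO_Y(-j_\beta A)\subseteq\Fr_*\cO_Y,$$
which is an equality off $R$. At a general point of $R$ the map $g$ has the form
$(x_1^2,x_2,\dots,x_n)$ in formal coordinates. Over the ring of $p$-th powers, the
basis $x_1^{2i}$, $0\leqslant i<p$, is obtained from the basis $x_1^i$,
$0\leqslant i<p$, by multiplying the odd powers by $x_1^p$. Hence the stalk $Q$ of
$\Fr_*\cO_Y/\cV$ at $\xi$ is a vector space over the residue field of $\xi$, of
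dimension
$$b=p^{n-1}(p-1)/2.$$
Both sheaves are locally free, so $\Fr_*\cO_Y\subseteq\cV(R)$ everywhere. By the
projection formula $H^0(\Fr^*\cG)=H^0(\cG\otimes\Fr_*\cO_Y)$. We claim that
\begin{equation}\label{sandwich}
b\,r(-nA)\leqslant h^0(\Fr^*\cG)-\sum_\beta h(-j_\beta A)\leqslant b\,r(R).
\end{equation}

A section of $\cG\otimes\Fr_*\cO_Y$ has components in the spaces
$H^0(\cG(R-j_\beta A))$. It belongs to $H^0(\cG\otimes\cV)$ exactly when all the
components vanish at $\xi$. So the middle term of \eqref{sandwich} is the dimension
of the image of $H^0(\cG\otimes\Fr_*\cO_Y)$ in $\cG\otimes Q$.

The subspace $Q$ of the fiber of $\cV(R)$ at $\xi$ projects isomorphically onto
some $b$ of the summands. The values in each of these form a space of dimension at
most $r(R-j_\beta A)\leqslant r(R)$. This gives the upper bound. The subsheaf
$\cV'\subseteq\Fr_*\cO_Y$ defined by $g'$ equals $\Fr_*\cO_Y$ at $\xi$, so some $b$
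of its summands give a basis of $Q$. Each of them contributes
$r(-j_\beta A)\geqslant r(-nA)$ independent classes. This gives the lower bound.

In case i), regard $\cG$ as a sheaf of rational functions. As $\Fr$ is flat,
$\Fr^*\cG$ is the sheaf generated by their $p$-th powers. Let $s\in H^0(Y',pB)$
and let $x_i$ be local coordinates on $Y$. By \eqref{cartier}, each $s_\beta dx$ is
a section of $K_{Y'}+B$ over the coordinate chart, that is, $s_\beta\in\cG$. Hence
$H^0(Y',pB)\subseteq H^0(\Fr^*\cG)$, and \eqref{semi} applies.

In case ii), the sections of $\Fr^*\cG$ pull back to sections of $pM$. By Lemma
\ref{upper}, $h^0(\Fr^*\cG)\leqslant(pM+nA)^n/n!$.

In both cases we divide \eqref{sandwich} by $p^n$ and let $p\to\infty$. Then
$b/p^n\to1/2$, and the proportion of indices with $j_\beta=j$ tends to $w_j$.
\end{proof}

\section{Multiplicities of jumping numbers}

We abbreviate $u_c=c^{n-1}/(n-1)!$.

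\subsection{Jumping numbers contributed by dicritical divisors}
Fix a dicritical divisor $E$, a model containing it, and a very ample divisor $A$
on that model with $A-E$ effective. Let $H\leqslant(C+2)Z$ be an algebraic weight.
On a higher model resolving $H$, the strict transform of $E$ satisfies, by
\eqref{nef},
\begin{equation}\label{bounded}
0\leqslant E\cdot(-H)^a\cdot A^{n-1-a}\leqslant(C+2)^aL^a\cdot A^{n-a}
\qquad(0\leqslant a\leqslant n-1).
\end{equation}
The divisor $E$ need not be dicritical for any $G_j$. We first correct this.

\begin{lemma}\label{atom}
For every $j_0$ and $\tau>0$ there is an algebraic weight $H$ with
$$G_{j_0}\leqslant H\leqslant(C+2)Z,\qquad H_E\leqslant e_E+\tau,\qquad
\rho_E(H)\geqslant\rho_E-\tau.$$
\end{lemma}

\begin{proof}
We may assume that $\tau<\min(1,\rho_E)$ and that $\lambda=e_E+\tau$ is rational.
Choose $G=G_j=t\dv(\fa)$ with $j\geqslant j_0$, $G_E>e_E-\tau$ and
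$\la G\ra>e-\tau^2/2$. For $m$ large and divisible put $i_0=mG_E$, $i_1=m\lambda$
and
$$\fb_i=\{f\in\fa^{mt}\mid\ord_Ef\geqslant i\},\qquad H_i=\dv(\fb_i)/m
\qquad(i_0\leqslant i\leqslant i_1).$$
As $\fb_i\supseteq\fa^{mt}\m^{i-i_0}$, we have $G\leqslant H_i\leqslant(C+2)Z$.
Also $\la H_{i_1}\ra\geqslant\la G\ra+(\lambda-G_E)\rho_E$. Since
$\lambda-G_E\geqslant\tau$, inequality \eqref{tangent} gives
$$e(H_{i_1})\geqslant e+n(\lambda-G_E)(\rho_E-\tau/2).$$
The codimension of $\fb_{i_0}=\fa^{mt}$ is at most $e\,m^n/n!+O(m^{n-1})$. We
bound that of $\fb_{i_1}$ from below by \eqref{lech}. Averaging over the
$m(\lambda-G_E)$ steps, we find $i<i_1$ with
$$\dim\fb_i/\fb_{i+1}\geqslant(\rho_E-\tau/2)\,u_m-O(m^{n-2})>0.$$
Put $H=H_i$. Then $H_E=i/m\leqslant\lambda$, and $\fb_i/\fb_{i+1}$ embeds in
$H^0(E,-mH|_E)$ on a log-resolution of $H$. By Lemma \ref{upper} and
\eqref{bounded}, this space has dimension at most $\rho_E(H)u_m+O(m^{n-2})$. So
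$H$ has the required properties when $m$ is large.
\end{proof}

Every element of $\J(cF)$ has order at least $\lfloor ce_E-k_E\rfloor$ along $E$.
Many elements attain this bound.

\begin{proposition}\label{jump}
Put $\nu=\lfloor ce_E-k_E\rfloor$. As $c\to\infty$,
$$\dim\frac{\J(cF)}{\{f\in\J(cF)\mid\ord_Ef>\nu\}}\geqslant(\rho_E-o(1))\,u_c.$$
\end{proposition}

\begin{proof}
By Lemma \ref{approx}, choose $c'>c$, $j$ and $0<\tau<1/c$ such that
$\J(cF)=\J(c'G_j)$ and $c'(e_E+\tau)<\nu+1+k_E$. Take $H\geqslant G_j$ as in Lemma
\ref{atom}, and put $s=(\nu+1+k_E)/H_E$. Then $s>c'$.

On a sufficiently high log-resolution $\pi:Y\to X$ of $H$ let $\Gamma=K_\pi-sH$.
Its coefficient at $E$ is the integer $-\nu-1$. Since $c'<s$,
$$\pi_*\cO_Y(\lceil\Gamma\rceil+E)\subseteq\J(c'H)\subseteq\J(cF).$$
Local vanishing gives $R^1\pi_*\cO_Y(\lceil\Gamma\rceil)=0$. So the ideal on the
left maps onto $H^0(E,K_E+B)$, where $B=(\lceil\Gamma\rceil-K_Y)|_E$. The kernel
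consists of its elements with $\ord_Ef>\nu$.

Numerically, $B$ is the sum of the nef class $-sH|_E$ and the effective divisor
$(\lceil\Gamma\rceil-\Gamma)|_E$. By Lemma \ref{lower}, \eqref{siu} and
\eqref{bounded},
$$h^0(E,K_E+B)\geqslant\frac{\vol(B-nA|_E)}{(n-1)!}
\geqslant\big(\rho_E(H)-O(1/s)\big)u_s.$$
As $s>c$ and $\rho_E(H)\geqslant\rho_E-1/c$, the result follows.
\end{proof}

Applying this just to the left of a candidate we get the following counterpart of
the results of \cite[\S5.1]{AADG}, valid for every weight.

\begin{corollary}\label{contributed}
If $E$ is dicritical, then every sufficiently large $c$ with $ce_E-k_E\in\bZ$ is a
jumping number, and $m(c)\geqslant(\rho_E-o(1))u_c$.
\end{corollary}

\subsection{The counting function}
Fix a model $\pi:Y\to X$. For each large $c$ we choose, by Lemma \ref{approx}, an
algebraic weight $F_c=c'G_j$ with $c<c'<c+1$ and $j\geqslant c$, such that
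\begin{equation}\label{choice}
\J(F_c)=\J(cF),\qquad|e(F_c)-e\,c^n|\leqslant1,
\end{equation}
and such that every exceptional component $E$ of $Y$ satisfies
\begin{equation}\label{choice2}
ce_E-k_E\leqslant(F_c)_E-k_E<\lfloor ce_E-k_E\rfloor+1.
\end{equation}
Put $\ell=\lceil2C(c+1)\rceil$. For a $\bQ$-divisor $D$ on $Y$ define
$$q_c(D)=\frac{\ell^{n-1}}{(n-1)!}\,D\cdot L^{n-1}+\la D\ra\,u_c.$$
For any fixed integer $a$ and large $c$, the divisor $(\ell+a)L-F_c$ is nef and
big, and
\begin{equation}\label{qc}
D\cdot\big((\ell+a)L-F_c\big)^{n-1}/(n-1)!=q_c(D)+o(u_c).
\end{equation}

Let $\mu:Y'\to Y$ be such that $\pi'=\pi\circ\mu$ is a log-resolution of $F_c$.
For an exceptional $\bQ$-divisor $\Theta$ on $Y$ put
$$\cG_{c,\Theta}=\mu_*\cO_{Y'}\big(\ell L+\lceil K_{\pi'}-F_c+\mu^*\Theta\rceil\big).$$
Its direct image on $X$ is $\J_{c,\Theta}(\ell L)$, where
$$\J_{c,\Theta}=\{f\in\cO\mid\ord_Ef+k_E+1>(F_c)_E-\Theta_E
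\text{ for all }E\in\cE\}.$$
Let $N(c,\Theta)$ be the codimension of this ideal, so that $N(c,0)=N(c)$. If the
coefficients of $\Theta$ lie in $[-1,1]$ and $c$ is large, then
$\J_{c,\Theta}\supseteq\m^\ell$, and hence
\begin{equation}\label{codim}
N(c,\Theta)=h^0(X,\ell L)-h^0(Y,\cG_{c,\Theta}).
\end{equation}
In the next two propositions $\Theta$ has coefficients in $[0,1]$. The error terms
may depend on $Y$, but are uniform in $\Theta$.

\begin{proposition}\label{diff}
For every divisor $D$ on $Y$,
$$h^0(\cG_{c,\Theta}(D))-h^0(\cG_{c,\Theta})=q_c(D)+o(u_c).$$
\end{proposition}

\begin{proof}
Write $\cG=\cG_{c,\Theta}$. Every divisor is a difference of very ample ones. So it
suffices to show, for any $D$ and any very ample $T$, that
$$r:=h^0(\cG(D))-h^0(\cG(D-T))=q_c(T)+o(u_c).$$
For each $c$ and $\Theta$ we take $T$ general in its linear system. Then $r$ is the
dimension of the restriction of $H^0(\cG(D))$ to $T$, and $L|_T$ is birationally
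free.

We first bound $r$ from above. As $L$ is big on $Y$, there is $a>0$ such that
$aL-D$ has a nonzero section. Multiplying by it sends $H^0(\cG(D))$ into
$H^0(X,\J_{c,\Delta}((\ell+a)L))$, where $\Delta$ is the reduced exceptional divisor
of $Y$. Put $H_c=\dv(\J_{c,\Delta})$. The divisor $(\ell+a)L-H_c$ is nef, so Lemma
\ref{upper} on the strict transform of $T$ gives
$$r\leqslant T\cdot\big((\ell+a+n-1)L-H_c\big)^{n-1}/(n-1)!.$$
For each $E$ we have $\liminf_c(H_c)_E/c\geqslant e_E$. By Lemma \ref{dom},
$H_c\geqslant\eta cG_j$ for any fixed $j$ and $\eta<1$, once $c$ is large. Since $T$
is nef, it follows that
$$T\cdot(-H_c)^{n-1}\leqslant\big(\la T\ra+o(1)\big)c^{n-1}.$$
Thus $r\leqslant q_c(T)+o(u_c)$.

For the lower bound, choose $a$ such that $aL+D+\lfloor K_\pi\rfloor-K_Y-T$ has a
nonzero section. Put $B=(\ell-a)L-F_c$ and $T'=\mu^*T$, which is smooth and
irreducible. Multiplying by that section sends
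$H^0(K_{Y'}+T'+\lceil B\rceil)$ into $H^0(\cG(D))$. By Kawamata--Viehweg vanishing,
the former space restricts onto $H^0(T',K_{T'}+\lceil B\rceil)$. Lemma \ref{lower}
and \eqref{qc} give
\[
r\geqslant T\cdot(B-nL)^{n-1}/(n-1)!=q_c(T)+o(u_c).\qedhere
\]
\end{proof}

\begin{proposition}\label{two}
As $c\to\infty$,
\begin{align}
N(c,\Theta)&\leqslant e\,\frac{c^n}{n!}
-\Big(\frac{\kappa_Y}2+\la\Theta\ra\Big)u_c+o(u_c),\label{Nup}\\
N(c)&\geqslant\frac{e(\J(cF))}{n!}+\frac{\kappa_Y}2\,u_c-o(u_c).\label{Ndown}
\end{align}
\end{proposition}

\begin{proof}
We apply Proposition \ref{frob} to $\cG=\cG_{c,\Theta}$, with a fixed $A$. By
Proposition \ref{diff} and \eqref{euler}, the right hand sides of i) and ii) are
both equal to
$$h^0(\cG)-\frac{n+1}2q_c(A)+\frac12q_c(R)+o(u_c)
=h^0(\cG)+\frac12q_c(K_Y)+o(u_c).$$
Now $q_c(K_Y)=q_c(\pi^*K_X)+\kappa_Yu_c$. Since $X$ is normal,
$$h^0(X,\ell L)=\frac{\ell^nL^n}{n!}-\frac12q_c(\pi^*K_X)+O(c^{n-2}).$$
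So by \eqref{codim} the two right hand sides equal
\begin{equation}\label{rhs}
\frac{\ell^nL^n}{n!}-N(c,\Theta)+\frac{\kappa_Y}2u_c+o(u_c).
\end{equation}

Put $P=\ell L-F_c$. Part i) applies with
$B=\lceil P+\mu^*(K_\pi+\Theta)\rceil$. Write $K_\pi+\Theta=A_1-A_2$, with $A_1$
and $A_2$ ample classes on $Y$ in a bounded set. Since $P$ is nef and
$P\leqslant\ell L$, any product of $n$ classes among $P,A_1,A_2$ with at most $n-2$
factors $P$ is $O(c^{n-2})$. Hence \eqref{siu}, applied to $P+A_1$ and $A_2$, gives
$$\vol(B)\geqslant P^n+nP^{n-1}\cdot(K_\pi+\Theta)-O(c^{n-2}).$$
By \eqref{choice} and \eqref{qc},
$$\frac{\vol(B)}{n!}\geqslant\frac{\ell^nL^n-e\,c^n}{n!}
+\big(\kappa_Y+\la\Theta\ra\big)u_c-o(u_c).$$
Comparing with \eqref{rhs} proves \eqref{Nup}.

For $\Theta=0$, part ii) applies with $M=\ell L-\dv(\J(cF))$. Then
$M^n=\ell^nL^n-e(\J(cF))$, and comparing with \eqref{rhs} proves \eqref{Ndown}.
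\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $F$ be a weight. Then $N(c)=e\,c^n/n!+o(c^n)$. Moreover:
\begin{itemize}
\item[i)] If $\kappa$ is finite, then
$$N(c)=e\,\frac{c^n}{n!}
-\Big(\frac\kappa2+\sum_E\rho_E\{ce_E-k_E\}\Big)\frac{c^{n-1}}{(n-1)!}
+o(c^{n-1}).$$
\item[ii)] If $\kappa=+\infty$, then $(e\,c^n/n!-N(c))/c^{n-1}\to+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{dom}, $\liminf e(\J(cF))/c^n\geqslant e$. So the first assertion
follows from Proposition \ref{two}. Part ii) follows from \eqref{Nup} with
$\Theta=0$, since $Y$ is arbitrary.

Assume that $\kappa$ is finite. Proposition \ref{elower} and \eqref{Ndown} give
$$N(c)\geqslant e\,\frac{c^n}{n!}
-\Big(\kappa-\frac{\kappa_Y}2+S(c)\Big)u_c-o(u_c)$$
for every model $Y$. This is the lower bound in i).

For the upper bound fix $\eta>0$. Choose dicritical divisors $E_1,\dots,E_r$,
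possibly none, with $\sum_i\rho_{E_i}>\rho-\eta$. Then choose a model $Y$
containing them such that $\kappa_Y>\kappa-\eta$ and
$\sum_i(\rho^Y_{E_i}-\rho_{E_i})<\eta$. Put
$$\theta_i=\{(F_c)_{E_i}-k_{E_i}\},\qquad
\Theta_i=\theta_1E_1+\dots+\theta_iE_i,\qquad\Theta_0=0.$$
By Proposition \ref{diff} with $D=-E_i$,
$$N(c,\Theta_i-E_i)-N(c,\Theta_i)=\rho_{E_i}^Yu_c+o(u_c).$$
The ideal $\J_{c,\Theta_{i-1}}$ contains both $\J(cF)$ and $\J_{c,\Theta_i-E_i}$.
By \eqref{choice2}, every element of the latter has order greater than
$\lfloor ce_{E_i}-k_{E_i}\rfloor$ along $E_i$. So Proposition \ref{jump} gives
$$N(c,\Theta_i-E_i)-N(c,\Theta_{i-1})\geqslant\rho_{E_i}u_c-o(u_c).$$
Subtracting and summing over $i$, we get
$$N(c)\leqslant N(c,\Theta_r)+\eta u_c+o(u_c).$$
By \eqref{choice2} we have $\theta_i\geqslant\{ce_{E_i}-k_{E_i}\}$, so
$\la\Theta_r\ra\geqslant S(c)-\eta$. Now \eqref{Nup} yields
$$N(c)\leqslant e\,\frac{c^n}{n!}-\Big(\frac\kappa2+S(c)-3\eta\Big)u_c+o(u_c).$$
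Since $\eta$ is arbitrary, this finishes the proof.
\end{proof}

The theorem holds for all real $c$, so we may take the jump of both sides. The
result extends the description of the growth of multiplicities in \cite{AADG,Pa}.

\begin{corollary}\label{mult}
If $\kappa$ is finite, then
$$m(c)=\Big(\sum_{E\,:\,ce_E-k_E\in\bZ}\rho_E\Big)\frac{c^{n-1}}{(n-1)!}
+o(c^{n-1}).$$
If moreover there are no dicritical divisors, then $N(c+h)-N(c)\sim e\,h\,u_c$ for
every fixed $h>0$. In that case the gaps between consecutive jumping numbers tend
to zero.
\end{corollary}

We also obtain the rate at which the multiplicities of the multiplier ideals
approach $e$. Following \cite{BFJ}, we call $F$ \emph{tame} if there is $c_0$ such
that $\dv(\J(cF))\geqslant(c-c_0)F$ for all large $c$.

\begin{corollary}\label{tame}
The canonical degree is finite if and only if $e(\J(cF))=e\,c^n+O(c^{n-1})$. In
that case
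$$e(\J(cF))=e\,c^n-n\big(\kappa+S(c)\big)c^{n-1}+o(c^{n-1}).$$
Tame weights have finite canonical degree.
\end{corollary}

\begin{proof}
Proposition \ref{two} gives
$e(\J(cF))\leqslant e\,c^n-n\kappa_Yc^{n-1}+o(c^{n-1})$ for every $Y$. So a lower
bound $e\,c^n-O(c^{n-1})$ forces $\kappa$ to be finite. For a tame weight such a
bound is $e\,(c-c_0)^n$. If $\kappa$ is finite, the expansion follows from
Proposition \ref{elower}, \eqref{Ndown} and Theorem \ref{main}.
\end{proof}

For instance, consider a divisorial filtration
$\fa_m=\{f\mid\ord_{E_i}f\geqslant m\lambda_i,\ i=1,\dots,r\}$ with real
$\lambda_i>0$. It is covered by Example \ref{graded}, by Izumi's theorem. It is
tame, because $\J(cF)\subseteq\fa_{\lfloor c-c_0\rfloor}$ when
$c_0\geqslant\max_i(k_{E_i}+1)/\lambda_i$. The weight of a plurisubharmonic germ
$\varphi$ is tame when $\exp\varphi$ is H\"older continuous \cite[\S5]{BFJ}.

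\section{Poincar\'e series of multiplier ideals}

The Poincar\'e series of a weight is $P_F(t)=\sum_{c>0}m(c)t^c$. As the exponents
are real, we write $t=\exp(-s)$ and consider
$$\mathcal P_F(s)=\sum_{c>0}m(c)\exp(-sc),\qquad\operatorname{Re}s>0.$$
The next theorem is a trace formula. Away from the origin, the leading
singularities of $\mathcal P_F$ on the imaginary axis come only from dicritical
divisors.

\begin{theorem}\label{trace}
Let $F$ be a weight with finite canonical degree and total excess $\rho$. As
$\sigma\to0^+$,
$$\mathcal P_F(\sigma)=\frac e{\sigma^n}-\frac{\kappa+\rho}{2\sigma^{n-1}}
+o(\sigma^{1-n}).$$
For every real $\theta\neq0$,
$$\lim_{\sigma\to0^+}\sigma^n\,\mathcal P_F(\sigma-i\theta)
=\sum_{E\,:\,\theta\in2\pi e_E\bZ}\rho_Ee_E\exp(i\theta k_E/e_E).$$
\end{theorem}

\begin{proof}
We have $\mathcal P_F(s)=-N(0)+s\int_0^\infty N(c)\exp(-sc)\,dc$. For
$s=\sigma-i\theta$, Theorem \ref{main} gives
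$$\mathcal P_F(s)=-N(0)+\frac e{s^n}-\frac\kappa{2s^{n-1}}
-s\int_0^\infty S(c)u_c\exp(-sc)\,dc+o(|s|\sigma^{-n}).$$
If a bounded function $g$ has a mean value on $[0,\infty)$, then
$\sigma^n\int_0^\infty g(c)u_c\exp(-\sigma c)\,dc$ tends to that value. We apply
this to $g(c)=S(c)\exp(i\theta c)$. By uniform convergence, its mean can be
computed term by term. The mean of $\{ce_E-k_E\}\exp(i\theta c)$ is $1/2$ if
$\theta=0$. It is $e_E\exp(i\theta k_E/e_E)/(i\theta)$ if $\theta$ is a nonzero
element of $2\pi e_E\bZ$, and it is zero otherwise. Both formulas follow.
\end{proof}

We deduce a partial converse to the rationality theorems of \cite{GM,AADG,AN,Pa}.

\begin{corollary}
Let $F$ be any weight, and suppose that $P_F(t)$ is a rational function of
$t^{1/q}$. Then $\kappa$ is finite, $e=\sum_E\rho_Ee_E$, and $q/e_E$ is an integer
for every dicritical divisor $E$.
\end{corollary}

\begin{proof}
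The coefficients of $P_F$ are integers of polynomial growth. By the theorems of
Fatou and Kronecker, its poles in $t^{1/q}$ are roots of unity. So $N(l/q)$ is a
quasi-polynomial in $l$ for large $l$. As $N(c)\sim e\,c^n/n!$, we get
$N(c)=e\,c^n/n!+O(c^{n-1})$, and $\kappa$ is finite by Theorem \ref{main}.

The function $\mathcal P_F$ has period $2\pi iq$. Theorem \ref{trace} with
$\theta=2\pi q$ and Lemma \ref{excess} therefore give
$$e\leqslant\sum_{E\,:\,q/e_E\in\bZ}\rho_Ee_E\leqslant\sum_E\rho_Ee_E\leqslant e.$$
Hence equality holds throughout.
\end{proof}

We finish with two examples at the origin of $\bC^2$.

\begin{example}
Let $l_1,l_2,\dots$ be pairwise independent linear forms, and let
$2\leqslant b_i\leqslant2^i$ be integers. The ideal $\fa_i=(l_i)+\m^{b_i}$ has a
single dicritical divisor $E_i$, with excess one and discrepancy $b_i$. The sum
$$F=\sum_{i\geqslant1}2^{-i}\dv(\fa_i)$$
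is a weight between $Z$ and $2Z$. Its dicritical divisors are the $E_i$, and
$$\rho_{E_i}=2^{-i},\qquad e_{E_i}=1+2^{-i}(b_i-1),\qquad
\kappa=\sum_i2^{-i}b_i.$$
For $b_i=2^i$ the canonical degree is infinite, so case ii) of Theorem \ref{main}
does occur. For $b_i=2$ we obtain
$$N(c)=\frac23c^2-\Big(1+\sum_{i\geqslant1}2^{-i}\{c(1+2^{-i})\}\Big)c+o(c).$$
In this case $\mathcal P_F$ is singular at each of the points
$2\pi\sqrt{-1}\,(1+2^{-i})$. These points accumulate, so $\mathcal P_F$ has no
meromorphic continuation to the plane.
\end{example}

\begin{example}
For monomial families, Theorem \ref{main} reduces to a count of lattice points,
and the dicritical divisors correspond to the compact rational facets of the
Newton region. Let $\fa_m$ be generated by the monomials $x^ay^b$ with
$\sqrt a+\sqrt b\geqslant\sqrt m$. By Howald's theorem \cite[\S9.3]{Laz}, the
jumping numbers are $(\sqrt a+\sqrt b)^2$ for integers $a,b\geqslant1$. Here
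$e=1/3$, $\kappa=2$ and there are no dicritical divisors, in agreement with the
count $N(c)=c^2/6-c+o(c)$.
\end{example}

\end{document}
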